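\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ul}{\underline}
\newcommand{\Stovicek}{\v{S}\v{t}ov\'{\i}\v{c}ek}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
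\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Susp}{Susp}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}

\begin{document}
\title[Universal localisations via bounded silting]{Universal localisations at perfect complexes via bounded silting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marks and \Stovicek\ proved that the universal localisation of a ring at a set of two-term perfect complexes arises from a two-term partial silting complex. We allow finitely many of the complexes to have arbitrary length and show that the localisation, provided that it is still a localisation of rings, arises from a bounded partial silting complex. This is deduced from a finite-type characterisation, for every $n$, of the smashing subcategories generated by a partial silting complex with $n+1$ terms. The result is sharp. Already for finite sets of complexes with at most three terms there is no uniform bound on $n$, and for infinite such sets no bounded partial silting complex need exist.
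\end{abstract}
\maketitle


\section{Introduction}
This article is concerned with the length of the silting objects that control localisations of rings. A universal localisation in the sense of Cohn and Schofield (see \cite{Sch}) makes a set of two-term complexes of finitely generated projective modules contractible. By the main theorem of Marks and \Stovicek\ (\cite[Theorem 6.7]{MS}), the same localisation is obtained from one large two-term complex, the presentation of a partial silting module.

In the derived category, one can localise at any set $\Sigma$ of perfect complexes (see \cite{K,NR}). This yields a ring epimorphism $A\to A_\Sigma$ as soon as the local objects are closed under taking homology, and we then call $\Sigma$ localisable. Sets of two-term complexes are localisable, and so is every set of perfect complexes generating the kernel of a homological ring epimorphism. We prove that if $\Sigma$ is localisable and all but finitely many of its members have two terms, then $A\to A_\Sigma$ arises from a \emph{bounded} partial silting complex (see Theorem \ref{main}). It follows that $A_\Sigma$ is the quotient of the endomorphism ring of a bounded silting complex by an idempotent (see Corollary \ref{endo}).

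\medskip

The theorem of Marks and \Stovicek\ has been extended in two ways. Angeleri H\"ugel, Marks and Vit\'oria showed in \cite{AMV3} that every compactly generated localising subcategory of $\D(A)$ is generated by a partial silting object. Their theorem gives no bound on the length of this object. Keeping the length fixed instead, \Stovicek\ showed in \cite{St} that over a commutative ring the epimorphisms arising from partial silting modules are exactly the flat ones.

Here we determine the length that is needed. For every ring and every $n\geq 0$, we characterise the smashing subcategories that are generated by a partial silting complex with $n+1$ terms. The criterion is expressed through perfect complexes with $n+2$ terms (see Theorem \ref{criterion}). It contains the theorem of Marks and \Stovicek, and it replaces the countably generated complexes of \cite[Theorem 6.6]{MS} by finitely generated ones. For the complexes supported on a Thomason set over a commutative ring, it shows that the optimal $n$ is the cohomological dimension (see Corollary \ref{commutative}).

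In view of the two-term case, one might expect that a localisation at complexes with $n+1$ terms always arises from a partial silting complex with $n+1$ terms. This is false. Finite localisable sets of complexes with at most three terms can require arbitrarily long partial silting complexes, and infinite ones can require unbounded complexes (see Theorem \ref{sharp}). In particular, the finiteness assumption in our main theorem cannot be dropped.

\medskip

One half of the criterion rests on the finite-type theorem for silting complexes due to Marks and Vit\'oria (\cite{MV}). For the other half we have to construct a partial silting complex without losing control over its length. We do this using cocones of endomorphisms of the form $1-g$, where $g$ is annihilated by the localisation. The idea is modelled on Whitehead's construction of projective modules with a given trace ideal (\cite{W}). Relative to a suitable silting class, these cocones behave like two-term complexes, so that the approximation argument from \cite[Theorem 3.4]{MS} can be adapted to them.

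\medskip

Section \ref{notation} fixes the notation. Section \ref{section silting} recalls the necessary silting theory and contains the construction just described. In Section \ref{section loc}, we discuss universal localisations at perfect complexes. The main theorems are proved in Section \ref{section main}, and the counterexamples are given in Section \ref{section examples}.


\section{Notation}\label{notation}
Rings have a unit and modules are left modules. We write $\D(A)$ for the derived category of $\Mod(A)$, and an undecorated $\Hom$ refers to $\D(A)$. The total Hom-complex is denoted by $\Hom^\bullet_A$. Complexes are graded homologically, and $\D_{\geq m}$ consists of the complexes $X$ with $H_i(X)=0$ for $i<m$. Thus $\D_{\geq m}[1]=\D_{\geq m+1}$. A \textbf{perfect complex} is a bounded complex of finitely generated projective modules. For a class $\Ccal\subseteq\D(A)$ and a set of integers $I$, we put
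\begin{align*}
\Ccal^{\perp_I}&=\{X\mid \Hom(C,X[i])=0 \text{ for all } C\in\Ccal,\ i\in I\},\\
{}^{\perp_I}\Ccal&=\{X\mid \Hom(X,C[i])=0 \text{ for all } C\in\Ccal,\ i\in I\}.
\end{align*}
The closure of $\Ccal$ under coproducts, extensions and all (respectively, all positive) shifts is denoted by $\Loc(\Ccal)$ (respectively, $\Susp(\Ccal)$). The \textbf{cocone} of a map is its cone shifted by $[-1]$. The \textbf{universal map} $X^{(I)}\to Y$ is the evaluation map for $I=\Hom(X,Y)$.

A localising subcategory $\Kcal$ of $\D(A)$ is \textbf{smashing} if its inclusion has a right adjoint $\Gamma$ and $\Kcal^{\perp_0}$ is closed under coproducts. The objects of $\Kcal^{\perp_0}$ are called \textbf{local}. Every $X$ fits into a functorial triangle
$$\Gamma X\longrightarrow X\longrightarrow LX\longrightarrow \Gamma X[1]$$
with $LX$ local. The functor $\Gamma$ preserves coproducts, so $\Kcal=\Loc(\Gamma A)$.


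\section{Partial silting complexes and torsion pairs}\label{section silting}
Following \cite[Remark 3.2]{AMV3}, an object $T$ of $\D(A)$ is \textbf{partial silting} if $T^{\perp_{>0}}$ contains $T$ and is closed under coproducts. It is \textbf{silting} if, in addition, $\Loc(T)=\D(A)$. We will use the following known facts.

\begin{proposition}\label{facts}
Let $T$ and $X$ be objects and $\Ccal$ a set of objects of $\D(A)$.
\begin{enumerate}
\item There is a triangle $X'\to X\to X''\to X'[1]$ with $X'\in\Susp(T)$ and $X''\in T^{\perp_{\leq 0}}$.
\item There is a triangle $U\to X\to V\to U[1]$ with $V\in\Ccal^{\perp_0}$ and $U\in{}^{\perp_0}(\Ccal^{\perp_0})$.
\item If $T$ is partial silting, then $\Loc(T)$ is smashing and $\Loc(T)\cap T^{\perp_{>0}}=\Susp(T)$. In particular, if also $T\in\D_{\geq 0}$, then $\Gamma(T^{\perp_{>0}})\subseteq\D_{\geq 0}$.
\item If $T$ is a bounded complex of projective modules which is silting, then $T^{\perp_{>0}}=\Sigma^{\perp_{>0}}$ for a set $\Sigma$ of perfect complexes.
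\end{enumerate}
\end{proposition}

\begin{proof}
See \cite[Proposition 3.2]{AJS} for (1), \cite[Section 3]{SS} for (2), \cite[Proposition 3.5]{AMV3} for (3), and the main theorem of \cite{MV} for (4).
\end{proof}

Let $\Vcal=\Ccal^{\perp_{>0}}$ for a set $\Ccal$. Applying (2) to the negative shifts of $\Ccal$, we obtain for every $X$ an \textbf{approximation triangle}
$$X\longrightarrow V\longrightarrow U\longrightarrow X[1]\qquad\text{with } V\in\Vcal \text{ and } U\in{}^{\perp_{>0}}\Vcal.$$
Every map from $X$ to an object of $\Vcal$ factors through $V$. If $X$ lies in ${}^{\perp_{>0}}\Vcal$, then so does $V$. Lengths will be bounded by means of the next standard observation.

\begin{lemma}\label{bounded}
An object $P\in\D_{\geq m}$ with $\Hom(P,\D_{\geq n+1})=0$ is isomorphic to a complex of projective modules concentrated in degrees $m,\dots,n$. The latter can be chosen perfect if $P$ is perfect.
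\end{lemma}

\begin{proof}
Represent $P$ by a complex of projective modules in degrees $\geq m$, finitely generated if $P$ is perfect. For $i>n$, the canonical chain map $P\to\Coker(d_{i+1})[i]$ is null-homotopic, which means that $\Coker(d_{i+1})\to P_{i-1}$ is a split monomorphism. Hence $H_i(P)=0$ for $i>n$ and $\Coker(d_{n+1})$ is projective. Now truncate.
\end{proof}

To a set $\Sigma$ of perfect complexes we attach the classes
$$\Dcal_\Sigma=\D_{\geq 0}\cap\Sigma^{\perp_{>0}}\qquad\text{and}\qquad\Pcal_\Sigma=\D_{\geq 0}\cap\Sigma^{\perp_{\geq 0}}.$$
They play the roles of the divisible modules and of the perpendicular category in \cite{MS}. Both are closed under coproducts, extensions and positive shifts. If $\Sigma$ is concentrated in degrees $\leq n$, where $n\geq 0$, then
\begin{equation}\label{inclusions}
\D_{\geq n+1}\subseteq\Dcal_\Sigma[1]\subseteq\Pcal_\Sigma\subseteq\Dcal_\Sigma.
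\end{equation}

\begin{proposition}\label{finite type}
Let $T$ be a partial silting complex of projective modules concentrated in degrees $0,\dots,n$. Then $\D_{\geq 0}\cap T^{\perp_{\geq 0}}=\Pcal_\Sigma$ for a set $\Sigma$ of perfect complexes concentrated in degrees $-1,\dots,n$.
\end{proposition}

\begin{proof}
The class $\Vcal=\D_{\geq 0}\cap T^{\perp_{\geq 0}}=(A\oplus T[1])^{\perp_{>0}}$ is closed under coproducts and contains $\D_{\geq n+1}$. We first check that it comes from a bounded silting complex (compare \cite[Theorem 4.6]{AMV1}). Starting with $U_0=A$, choose approximation triangles
$$U_j\longrightarrow V_j\longrightarrow U_{j+1}\longrightarrow U_j[1]\qquad (0\leq j\leq n).$$
All $U_j$ and $V_j$ lie in ${}^{\perp_{>0}}\Vcal$, and $U_j\in\Vcal[j-n-1]$ by induction. Hence the object $S=V_0\oplus\dots\oplus V_n\oplus U_{n+1}$ lies in $\Vcal\cap{}^{\perp_{>0}}\Vcal$. It generates $\D(A)$, and it is a bounded complex of projectives by Lemma \ref{bounded}. Moreover, $\Susp(S)\subseteq\Vcal\subseteq S^{\perp_{>0}}$. For $X\in S^{\perp_{>0}}$, the object $X''$ in Proposition \ref{facts}(1) lies in $S^{\perp_\Z}=0$. So the three classes coincide and $S$ is silting.

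By Proposition \ref{facts}(4) and a shift, $\Vcal=\Sigma^{\perp_{\geq 0}}$ for a set $\Sigma$ of perfect complexes. By Lemma \ref{bounded}, we may assume that they are concentrated in degrees $\leq n$. Finally, deleting the terms of $\sigma$ in degrees $\leq -2$ does not change $\Hom(\sigma,X[i])$ for $X\in\D_{\geq 0}$ and $i\geq 0$.
\end{proof}

The main result of this section goes in the opposite direction.

\begin{theorem}\label{construction}
Let $\Kcal$ be a smashing subcategory of $\D(A)$, let $n\geq 0$, and let $\Sigma$ be a set of perfect complexes concentrated in degrees $\leq n$. Suppose that
\begin{enumerate}
\item[(a)] every local object in $\D_{\geq 0}$ lies in $\Pcal_\Sigma$;
\item[(b)] $\Gamma(\Dcal_\Sigma)\subseteq\D_{\geq 0}$;
\item[(c)] every map from an object of $\Kcal\cap\D_{\geq 0}$ to an object of $\Pcal_\Sigma$ vanishes on $H_0$.
\end{enumerate}
Then $\Kcal=\Loc(T)$ for a partial silting complex $T$ of projective modules concentrated in degrees $0,\dots,n$.
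\end{theorem}

\begin{proof}
Write $\Dcal=\Dcal_\Sigma$, $\Pcal=\Pcal_\Sigma$ and $\Sigma^+=\Sigma\cup\{A\}$, so that $\Dcal=(\Sigma^+)^{\perp_{>0}}$. Approximation triangles are taken with respect to $\Dcal$. Put
$$\Ucal={}^{\perp_{>0}}\Dcal\qquad\text{and}\qquad\Wcal=\Kcal\cap\Ucal\cap\Dcal[-1].$$
Both classes are closed under coproducts and extensions. Furthermore, $\Ucal[-1]\subseteq\Ucal$, and ${}^{\perp_0}\Pcal\subseteq\Ucal$ by \eqref{inclusions}.

\smallskip
\emph{Step 1. If $X\in\Dcal$, then $LX\in\Pcal$ and $\Gamma X\in\Dcal$.}
By (b), $\Gamma X$ and hence $LX$ lie in $\D_{\geq 0}$. So $LX\in\Pcal$ by (a). Now $\Gamma X$ is an extension of $X$ and $LX[-1]$, both of which lie in $\Sigma^{\perp_{>0}}$.

\smallskip
\emph{Step 2. Every map $u\colon\sigma\to Y$ with $\sigma\in\Sigma^+$ and $Y\in\Kcal\cap\Dcal$ factors through an object of $\Wcal$.}
We first note that $u$ factors through a map $v\colon U\to Y$ with $U\in{}^{\perp_0}\Pcal$. For $\sigma\in\Sigma$, take $U=\sigma$. For $\sigma=A$, Proposition \ref{facts}(2) gives a triangle $U\to Y\to V\to U[1]$ with $U\in{}^{\perp_0}\Pcal$ and $V\in\Pcal$, and the composite $A\to Y\to V$ vanishes by (c).

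Let $\iota\colon U\to P$ be the first map of an approximation triangle. Then $P\in\Ucal\cap\Dcal$ and $v$ factors through $\iota$. Since $LP\in\Pcal$, we have $\Hom(U,LP)=0$. Hence $\iota$ lifts along $\gamma\colon\Gamma P\to P$. Since $\Gamma P\in\Dcal$, the lift factors through $\iota$ in turn. This gives $h\colon P\to\Gamma P$ with $\gamma h\iota=\iota$. Form the triangle
$$P[-1]\longrightarrow W\longrightarrow P\xrightarrow{\ 1-\gamma h\ }P.$$
As $L(\gamma h)=0$, we have $LW=0$, that is, $W\in\Kcal$. As $P$ and $P[-1]$ lie in $\Ucal\cap\Dcal[-1]$, we get $W\in\Wcal$. Finally, $(1-\gamma h)\iota=0$, so $\iota$ factors through $W$. Therefore, so do $v$ and $u$.

Taking coproducts, we find for each $Y\in\Kcal\cap\Dcal$ a single map $W\to Y$ with $W\in\Wcal$ through which all maps from $\Sigma^+$ to $Y$ factor. Let us call it a \emph{test map}.

\smallskip
\emph{Step 3. The construction of $T$.}
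Let $\bigoplus_{\sigma\in\Sigma^+}\sigma\to Q$ be the first map of an approximation triangle. Then $\Gamma Q\in\Kcal\cap\Dcal$, and we choose a test map $T_0\to\Gamma Q$. Given $T_r\in\Wcal$, we have $T_r[1]\in\Kcal\cap\Dcal$. We choose a test map $W_r\to T_r[1]$ and complete it to a triangle
$$T_r\longrightarrow T_{r+1}\longrightarrow W_r\longrightarrow T_r[1].$$
Then $T_{r+1}\in\Wcal$. Let $T\in\Kcal$ be the homotopy colimit of the $T_r$.

For $\sigma\in\Sigma^+$, we have $\Hom(\sigma,T[i])=\varinjlim\Hom(\sigma,T_r[i])$. The terms of this system vanish for $i\geq 2$, and its maps vanish for $i=1$. So $T\in\Dcal$. For $X\in\Dcal$, we have $\Hom(T_r,X[i])=0$ for $i>0$, and the maps $\Hom(T_{r+1},X)\to\Hom(T_r,X)$ are surjective because $W_r\in\Ucal$. By the Milnor sequence, $T\in\Ucal$ and every map $T_0\to X$ extends to $T$. In particular, every map from $\Sigma^+$ to $\Gamma Q$ factors through $T$. Since $T\in\Ucal\cap\Dcal$, Lemma \ref{bounded} and \eqref{inclusions} show that $T$ is isomorphic to a complex of projectives in degrees $0,\dots,n$.

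\smallskip
\emph{Step 4. If $Y\in\Kcal\cap\Dcal$ and $\Hom(T,Y)=0$, then $Y\in\Dcal[1]$.}
Every map from $\Sigma^+$ to $Y$ factors through the universal map $Q^{(I)}\to Y$. Hence the cocone $F$ of this map lies in $\Dcal$. Applying $\Gamma$, we get a triangle
$$\Gamma F\longrightarrow(\Gamma Q)^{(I)}\longrightarrow Y\longrightarrow\Gamma F[1]$$
with $\Gamma F\in\Dcal$. So every map $\sigma\to Y$ with $\sigma\in\Sigma^+$ lifts to $(\Gamma Q)^{(I)}$. As $\sigma$ is compact, the map factors through a finite sum of copies of $T$ and is therefore zero. Thus $Y\in(\Sigma^+)^{\perp_{\geq 0}}=\Dcal[1]$.

\smallskip
\emph{Step 5. The complex $T$ is partial silting and generates $\Kcal$.}
Put $Y_0=\Gamma A[n]$, which lies in $\Kcal\cap\Dcal$ by Step 1. Let $Y_{r+1}$ be the cone of the universal map $T[r]^{(I_r)}\to Y_r$. If $Y_r\in\Dcal[r]$, then $Y_{r+1}\in\Dcal[r]$ and $\Hom(T[r],Y_{r+1})=0$, so $Y_{r+1}\in\Dcal[r+1]$ by Step 4. Hence $Y_r\in\D_{\geq r}$ for all $r$, and the homotopy colimit of the $Y_r$ is zero. For $Z\in T^{\perp_\Z}$, all maps $\Hom(Y_{r+1},Z)\to\Hom(Y_r,Z)$ are bijective, and it follows that $\Hom(Y_0,Z)=0$. Since $\Kcal=\Loc(Y_0)$, we conclude that $\Kcal\cap T^{\perp_\Z}=0$.

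Now let $Y\in\Kcal\cap T^{\perp_{>0}}$ and consider the triangle $Y'\to Y\to Y''\to Y'[1]$ from Proposition \ref{facts}(1). As $\Susp(T)\subseteq\Kcal\cap\Dcal\subseteq T^{\perp_{>0}}$, we have $Y''\in\Kcal\cap T^{\perp_\Z}=0$. Therefore
$$\Susp(T)=\Kcal\cap\Dcal=\Kcal\cap T^{\perp_{>0}}.$$
It follows that $T^{\perp_{>0}}=\{X\mid\Gamma X\in\Dcal\}$, which contains $T$ and is closed under coproducts. Moreover, $Y_0\in\Susp(T)$, so $\Loc(T)=\Kcal$.
\end{proof}


\section{Smashing subcategories and universal localisations}\label{section loc}

\subsection{Ring epimorphisms}
For a ring epimorphism $f\colon A\to B$, let $\Xcal_B\subseteq\Mod(A)$ be the essential image of the restriction functor. Up to equivalence, the ring epimorphisms with $\Tor_1^A(B,B)=0$ correspond in this way to the subcategories of $\Mod(A)$ closed under products, coproducts, kernels, cokernels and extensions (see \cite[Theorem 1.2]{GdP} and \cite[Theorem 4.8]{Sch}). We say that a smashing subcategory \textbf{belongs to $f$} if its local objects are precisely the complexes with all homology in $\Xcal_B$.

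\begin{lemma}\label{ring}
Let $\Kcal$ be a smashing subcategory such that the homology modules of every local object are local. Then $\Kcal$ belongs to a ring epimorphism $A\to B$ with $\Tor_1^A(B,B)=0$. Moreover, $L(\D_{\geq 0})\subseteq\D_{\geq 0}$ and $\End(LA)^{op}\cong B$.
\end{lemma}

\begin{proof}
The local modules are closed under products, coproducts and extensions. They are closed under kernels and cokernels since these are the homology modules of a cone. So they form a subcategory $\Xcal_B$. If $X$ has homology in $\Xcal_B$, then its bounded truncations are local. Hence so is $X$, being a homotopy limit of homotopy colimits of these.

For $X\in\D_{\geq 0}$, the composite $X\to LX\to\tau_{<0}LX$ vanishes. As $\tau_{<0}LX$ is local, the second map vanishes too, and $LX\in\D_{\geq 0}$. Consequently, $A\to H_0(LA)$ is the reflection of $A$ in $\Xcal_B$. So $H_0(LA)\cong B$, and $H_0$ induces an isomorphism $\End(LA)\cong\End_A(B)=B^{op}$.
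\end{proof}

Every ring epimorphism with $\Tor_1^A(B,B)=0$ occurs here, because the complexes with homology in $\Xcal_B$ form a definable triangulated subcategory (compare \cite[Lemma 5.1]{H} and \cite[Section 6]{LV}). We will not need this fact.

\subsection{Universal localisations}
For a set $\Sigma$ of perfect complexes, the subcategory $\Loc(\Sigma)$ is smashing, with local objects $\Sigma^{\perp_\Z}$.

\begin{definition}
A set $\Sigma$ of perfect complexes is \textbf{localisable} if $\Sigma^{\perp_\Z}$ is closed under taking homology. The ring epimorphism $A\to A_\Sigma$ given by Lemma \ref{ring} is then called the \textbf{universal localisation of $A$ at $\Sigma$}.
\end{definition}

The name is justified by a universal property. A ring homomorphism $A\to C$ factors through $A_\Sigma$ if and only if the $A$-module $C$ is local. This means that $\Hom^\bullet_A(\sigma,C)$ is acyclic or, equivalently, that $C\otimes_A\sigma$ is contractible for all $\sigma\in\Sigma$.

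\begin{example}\label{two-term}
Let $\sigma$ be a map between projective modules, seen as a complex in degrees $1$ and $0$. For all $X\in\D(A)$ and $i\in\Z$, there is an exact sequence
$$0\to\Coker\Hom_A(\sigma,H_{1-i}X)\to\Hom(\sigma,X[i])\to\Ker\Hom_A(\sigma,H_{-i}X)\to 0.$$
Hence $\Hom_A(\sigma,H_0X)$ is bijective whenever $X\in\sigma^{\perp_{\geq 0}}$. Moreover, $X\in\sigma^{\perp_\Z}$ if and only if all $\Hom_A(\sigma,H_iX)$ are bijective (compare \cite[Proposition 3.3]{CX}). So every set of two-term perfect complexes is localisable, and we recover the localisations of Cohn and Schofield.
\end{example}

\begin{example}
Let $f\colon A\to B$ be a ring epimorphism with $\Tor_i^A(B,B)=0$ for all $i>0$. The kernel of $B\otimes_A^{\mathbf L}-$ is a smashing subcategory whose local objects are the restrictions of complexes of $B$-modules. If it is generated by a set $\Sigma$ of perfect complexes, then $\Sigma$ is localisable and $B\cong A_\Sigma$.
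\end{example}


\section{Bounded silting complexes and universal localisations}\label{section main}

\subsection{The silting length}

\begin{definition}
The \textbf{silting length} $\ell(\Kcal)$ of a smashing subcategory $\Kcal$ is the least $n\geq 0$ such that $\Kcal=\Loc(T)$ for a partial silting complex $T$ of projective modules concentrated in degrees $0,\dots,n$. If there is no such $n$, we put $\ell(\Kcal)=\infty$. For a set $\Sigma$ of perfect complexes, we write $\ell(\Sigma)=\ell(\Loc(\Sigma))$.
\end{definition}

The two-term partial silting complexes are the presentations with respect to which a module is partial silting (see \cite[Section 4.1]{AMV3}). Thus, by Example \ref{two-term}, if $\Kcal$ belongs to $f$, then $f$ is a silting ring epimorphism in the sense of \cite{MS} if and only if $\ell(\Kcal)\leq 1$.

\begin{theorem}\label{criterion}
Let $\Kcal$ be a smashing subcategory of $\D(A)$ and $n\geq 0$. The following are equivalent.
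\begin{enumerate}
\item $\ell(\Kcal)\leq n$.
\item There is a set $\Sigma$ of perfect complexes concentrated in degrees $\leq n$ such that $\Pcal_\Sigma$ contains all local objects of $\D_{\geq 0}$ and $\Gamma(\Pcal_\Sigma)\subseteq\D_{\geq 1}$.
\end{enumerate}
If $\Kcal$ belongs to a ring epimorphism $A\to B$, they are also equivalent to:
\begin{enumerate}
\item[(3)] There is a set $\Sigma$ of perfect complexes concentrated in degrees $\leq n$ such that $\Xcal_B\subseteq\Pcal_\Sigma$ and $H_0(\Pcal_\Sigma)\subseteq\Xcal_B$.
\end{enumerate}
In (2) and (3), the complexes can be chosen in degrees $-1,\dots,n$.
\end{theorem}

Note that $\Sigma$ is not required to lie in $\Kcal$, and that $\Kcal$ is not assumed to be compactly generated.

\begin{proof}
$(1)\Rightarrow(2)$ Take the set $\Sigma$ from Proposition \ref{finite type}, which is concentrated in degrees $-1,\dots,n$, and use Proposition \ref{facts}(3).

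$(2)\Rightarrow(1)$ We check the hypotheses of Theorem \ref{construction}. Condition (a) is assumed, and (b) follows from $\Dcal_\Sigma[1]\subseteq\Pcal_\Sigma$. A map from an object of $\Kcal$ to $X\in\Pcal_\Sigma$ factors through $\Gamma X\in\D_{\geq 1}$, which gives (c).

$(2)\Rightarrow(3)$ We keep the set $\Sigma$. For $X\in\Pcal_\Sigma$, we have $H_0(X)\cong H_0(LX)\in\Xcal_B$.

$(3)\Rightarrow(1)$ Again we use Theorem \ref{construction}. A local object of $\D_{\geq 0}$ is a finite extension of an object of $\D_{\geq n+1}$ and of non-negative shifts of modules in $\Xcal_B$. This gives (a). For $Y\in\Kcal$ and $X\in\Pcal_\Sigma$, every composite $Y\to X\to H_0(X)$ vanishes because $H_0(X)$ is local. This gives (c). Finally, let $X\in\Dcal_\Sigma$. Then $LX\in\Pcal_\Sigma$ by Lemma \ref{ring} and (a). The object $\Gamma X[1]$ is an extension of $LX$ and $X[1]$, so it lies in $\Kcal\cap\Pcal_\Sigma$. Applying (c) to its identity map, we get $H_0(\Gamma X[1])=0$. Hence $\Gamma X\in\D_{\geq 0}$, which is (b).
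\end{proof}

As a first application, let $A$ be commutative and let $Z\subseteq\Spec A$ be a \textbf{Thomason set}, that is, a union of sets $V(\mathbf x)$ for finite sequences $\mathbf x$ in $A$. Let $\Kcal_Z$ be generated by the Koszul complexes $K(\mathbf x)$ with $V(\mathbf x)\subseteq Z$, which we place in non-negative degrees, and put $H^i_Z(A)=H_{-i}(\Gamma A)$. The case $n=1$ of the following result corresponds to the fact, proved in \cite{St}, that flat epimorphisms of commutative rings are silting.

\begin{corollary}\label{commutative}
For $n\geq 0$, we have $\ell(\Kcal_Z)\leq n$ if and only if $H^i_Z(A)=0$ for all $i>n$.
\end{corollary}

\begin{proof}
The condition is necessary by Theorem \ref{criterion}(2), since $A[n+1]\in\Pcal_\Sigma$. Conversely, suppose that $\Gamma A[n]\in\D_{\geq 0}$. Let $\Sigma\subseteq\Kcal_Z$ consist of the complexes $\Hom^\bullet_A(K(\mathbf x),A)[n]$ with $V(\mathbf x)\subseteq Z$. They are concentrated in degrees $\leq n$, and $\Pcal_\Sigma$ consists of the $X\in\D_{\geq 0}$ with $K(\mathbf x)\otimes_AX\in\D_{\geq n+1}$ for all such $\mathbf x$. We have to show that $\Gamma X\cong\Gamma A\otimes^{\mathbf L}_AX$ lies in $\D_{\geq 1}$ for these $X$.

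A map $A\to M$ with $M\in\Kcal_Z$ factors through an object $C$ of the thick subcategory generated by the $K(\mathbf x)$ (see \cite[Section 2]{N}). The identity of $C$ is annihilated by a finite product of ideals $(\mathbf x)$ with $V(\mathbf x)\subseteq Z$. If $\mathbf y$ generates this product, then $A\to C$ extends to $K(\mathbf y)$, one generator at a time. Hence, for $M\in\Kcal_Z\cap\D_{\geq j}$, there is a map from a coproduct of complexes $K(\mathbf y)[j]$ to $M$ with cone in $\Kcal_Z\cap\D_{\geq j+1}$. It follows that $\Gamma A[n]$ is a finite extension of such coproducts with $0\leq j\leq n$ and of an object of $\D_{\geq n+1}$. Thus $\Gamma A[n]\otimes^{\mathbf L}_AX\in\D_{\geq n+1}$ for $X\in\Pcal_\Sigma$, as required.
\end{proof}

\subsection{Universal localisations}
We come to the main theorem. Its last assertion is \cite[Theorem 6.7]{MS}.

\begin{theorem}\label{main}
Let $\Sigma$ be a localisable set of perfect complexes, all but finitely many of which are two-term complexes. Then $\ell(\Sigma)<\infty$. That is, there is a bounded partial silting complex $T$ of projective modules such that $T^{\perp_\Z}$ consists of the complexes with homology in $\Xcal_{A_\Sigma}$. If all members of $\Sigma$ are two-term complexes, then $\ell(\Sigma)\leq 1$.
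\end{theorem}

\begin{proof}
After shifting, we may assume that $\Sigma$ is concentrated in degrees $0,\dots,r$, with the two-term complexes in degrees $0$ and $1$. For $c\geq 0$, the class $\Pcal_{\Sigma[c]}$ consists of the $X\in\D_{\geq 0}$ with $\Hom(\sigma,X[i])=0$ for all $\sigma\in\Sigma$ and $i\geq -c$. It contains $\Xcal_{A_\Sigma}$. By Theorem \ref{criterion}(3), we have $\ell(\Sigma)\leq r+c$ as soon as
\begin{equation}\label{window}
H_0(X) \text{ is local for every } X\in\Pcal_{\Sigma[c]}.
\end{equation}
By Example \ref{two-term}, such a module $H_0(X)$ always lies in $\sigma^{\perp_\Z}$ for the two-term complexes $\sigma\in\Sigma$. Taking $r=1$ and $c=0$ proves the last assertion.

In general, we use a compactness argument. Suppose that \eqref{window} fails for every $c$, and choose complexes $X_c\in\Pcal_{\Sigma[c]}$ with $H_0(X_c)$ not local. Consider the reduced product
$$X=\prod_{c\geq 0}X_c\Big/\bigoplus_{c\geq 0}X_c.$$
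Forming reduced products is exact and commutes with $\Hom^\bullet_A(\sigma,-)$ for perfect $\sigma$. Hence $\Hom(\sigma,X[i])$ is the reduced product of the groups $\Hom(\sigma,X_c[i])$. For $\sigma\in\Sigma$, these vanish when $c\geq -i$. So $X$ is local and, since $\Sigma$ is localisable, so is $H_0(X)$.

Now $H_0(X)$ is the reduced product of the modules $H_0(X_c)$. Therefore, for each $\sigma\in\Sigma$ and $i\in\Z$, the group $\Hom(\sigma,H_0(X_c)[i])$ vanishes for all large $c$. It vanishes for all $c$ if $\sigma$ has two terms or if $i\notin\{0,\dots,r\}$. Only finitely many pairs $(\sigma,i)$ remain. Hence $H_0(X_c)$ is local for large $c$, a contradiction.
\end{proof}

The next corollary extends \cite[Corollary 6.8]{MS}. It uses a Bongartz-type completion, as does \cite[Theorem 3.5]{AMV2} in the two-term case.

\begin{corollary}\label{endo}
Let $\Sigma$ be as in Theorem \ref{main} and $n=\ell(\Sigma)$. Then there are a silting complex $S$ of projective modules concentrated in degrees $0,\dots,n$ and an idempotent $e$ of $R=\End(S)^{op}$ such that $A_\Sigma\cong R/ReR$.
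\end{corollary}

\begin{proof}
Let $T$ be a partial silting complex in degrees $0,\dots,n$ with $\Loc(T)=\Loc(\Sigma)$, and put $\Vcal=\D_{\geq 0}\cap T^{\perp_{>0}}$. By Proposition \ref{facts}(3), $\Gamma(T^{\perp_{>0}})\subseteq\Vcal$. Let $P_n=A$ and, for $i=n,\dots,1$, let $P_{i-1}$ be the cone of the universal map $T[-i]^{(I_i)}\to P_i$. Inductively, $P_i\in T^{\perp_{>i}}$. For $P=P_0$ we have $\Gamma P\in\Vcal$ and $LP\cong LA\in\D_{\geq 0}$, so $P\in\Vcal$.

Let $q\colon T^{(J)}\to\Gamma P$ be the universal map, and put $T'=T\oplus T^{(J)}$ and $S=P\oplus T'$. Each of $A$ and $P$ is a finite extension of the other and of coproducts of non-positive shifts of $T$. Hence $S^{\perp_{>0}}=\Vcal$, and $S$ is silting. It has the required length by Lemma \ref{bounded}.

Since $\Gamma S\in\Vcal$, the ring homomorphism $\End(S)\to\End(LS)\cong\Hom(S,LS)$ is surjective. Its kernel consists of the maps factoring through $\Gamma S=\Gamma P\oplus T'$. The cone of $q$ lies in $\Loc(T)\cap T^{\perp_{\geq 0}}\subseteq\Vcal[1]$, so every map $S\to\Gamma P$ factors through $q$. Thus the kernel is generated by the projection $e$ onto $T'$. Finally, $\End(LS)^{op}\cong\End(LA)^{op}\cong A_\Sigma$ by Lemma \ref{ring}.
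\end{proof}

\begin{remark}
For a finite set $\Sigma$ which is not localisable, $\ell(\Sigma)$ is still determined by Theorem \ref{criterion}. It can only be finite if $\Gamma A\in\D_{\geq -d}$ for some $d$. This condition is sufficient over commutative rings by Corollary \ref{commutative}. We do not know whether it is sufficient in general.
\end{remark}


\section{Counterexamples}\label{section examples}
It remains to show that Theorem \ref{main} cannot be improved, either by bounding $\ell(\Sigma)$ in terms of the lengths of the complexes in $\Sigma$ or by admitting infinitely many longer complexes.

\begin{theorem}\label{sharp}
Let $k$ be a field and $m\geq 1$. Over suitable $k$-algebras, there exist
\begin{enumerate}
\item a localisable set $\{E\}$, where $E$ has $m+1$ terms, with $\ell(\{E\})=m$;
\item a finite localisable set $\Sigma_m$ of complexes with at most three terms, with $\ell(\Sigma_m)\geq m$;
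\item a countable localisable set $\Sigma$ of complexes with at most three terms, with $\ell(\Sigma)=\infty$.
\end{enumerate}
\end{theorem}

For $m=2$, statement (1) gives a universal localisation at a single three-term complex which is not a silting ring epimorphism.

\subsection{Every length occurs}
Let $A$ be the bound quiver algebra whose modules $N$ are the families of vector spaces $N^0,\dots,N^m$ with linear maps
$$b\colon N^j\to N^{j-1}\quad(1\leq j\leq m),\qquad x\colon N^j\to N^j\quad(1\leq j<m),$$
subject to $b\circ b=0$ and $b\circ x=0$. For a complex $X$ of $A$-modules, $X^j$ denotes the complex of vector spaces at the vertex $j$.

We define complexes $F^j=F^j(X)$ and $G^j=G^j(X)$ and chain maps $\varphi^j\colon X^j\to G^{j-1}$ recursively, starting with $G^0=X^0$ and $\varphi^1=b$. Let
$$F^j=X^j\oplus G^{j-1}[-1]$$
be the cocone of $\varphi^j$. Suppose that $j<m$. As $\varphi^j$ factors through $b$, we have $\varphi^jx=0$ and $\varphi^jb=0$. So $x\oplus 0$ is a chain endomorphism of $F^j$, again denoted by $x$, and $(b,0)\colon X^{j+1}\to F^j$ is a chain map. Let $G^j$ be the cone of $x\colon F^j\to F^j$, and let $\varphi^{j+1}$ be the composite $X^{j+1}\to F^j\to G^j$.

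The complex $F^m(X)$ is built from the $X^j$ by finitely many cones along maps given by elements of $A$. Hence $F^m(X)\cong\Hom^\bullet_A(E,X)$ for a perfect complex $E$. For a module $N$, the complex $F^j(N)$ lies in degrees $-j,\dots,0$ and $G^j(N)$ in degrees $-j,\dots,1$. So $E$ is concentrated in degrees $0,\dots,m$.

\begin{lemma}\label{upper}
If $X\in E^{\perp_{\geq 0}}$, then $H_0(X)\in E^{\perp_\Z}$.
\end{lemma}

\begin{proof}
By assumption, $H_i(F^m)=0$ for $i\leq 0$. We show by descending induction on $j$ that $H_i(\varphi^j)$ is surjective for all $i\leq 1$. This is clear for $j=m$. Suppose that it holds for $j+1$, where $1\leq j<m$. Then $H_i(F^j)\to H_i(G^j)$ is surjective for $i\leq 1$, so $x$ is injective on $H_i(F^j)$ for $i\leq 0$. But $x$ annihilates the subcomplex $G^{j-1}[-1]$ of $F^j$. Hence $H_{i+1}(G^{j-1})\to H_i(F^j)$ vanishes for $i\leq 0$, which is the claim for $j$.

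For $N=H_0(X)$, we therefore have exact sequences
\begin{gather*}
0\to H_0(F^j)\to N^j\to H_0(G^{j-1})\to 0\qquad(1\leq j\leq m),\\
0\to H_0(F^j)\xrightarrow{\ x\ }H_0(F^j)\to H_0(G^j)\to 0\qquad(1\leq j<m).
\end{gather*}
They exhibit $H_0(F^j)$ as a subspace and $H_0(G^j)$ as a subquotient of $N^j$, with the maps induced by $b$ and $x$. By ascending induction on $j$, it follows that $F^j(N)$ and $G^j(N)$ have homology only in degree $0$, where it is this same subspace and subquotient, respectively. Since $H_0(F^m)=0$, the complex $F^m(N)$ is acyclic.
\end{proof}

Applied to the shifts of a local complex, the lemma shows that $\{E\}$ is localisable. Together with Theorem \ref{criterion}(3), it gives $\ell(\{E\})\leq m$.

For the lower bound, let $S_j$ be the module $k$ at the vertex $j$, with $x$ acting as zero. Put $M_0=S_0$ and, for $1\leq j<m$, let $M_j$ be the module $k[[x]]$ at the vertex $j$. For $1\leq j\leq m$, consider the extension
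\begin{equation}\label{Z}
0\longrightarrow M_{j-1}\longrightarrow Z_j\longrightarrow S_j\longrightarrow 0
\end{equation}
in which $b$ sends $1\in S_j$ to $1\in M_{j-1}$. The complex $G^{j-1}(Z_j)$ is quasi-isomorphic to $k$, and $\varphi^j$ is a quasi-isomorphism. So $F^i(Z_j)$ is acyclic for $i\geq j$, and $Z_j\in E^{\perp_\Z}$. On the other hand, $F^m(S_m)=k$, so $S_m\notin E^{\perp_\Z}$.

\begin{lemma}\label{lower}
Let $\Sigma$ be a localisable set over a ring $R$. Let $\Phi\colon\D(A)\to\D(R)$ be a triangle functor preserving products such that $\Phi S_0\in\D_{\geq 0}$, all $\Phi Z_j$ are local, and $H_0(\Phi S_m)$ is not local. Then $\ell(\Sigma)\geq m$.
\end{lemma}

\begin{proof}
Let $T$ be a partial silting complex of projectives in degrees $0,\dots,n$ generating $\Loc(\Sigma)$. We claim that $\Phi S_j\in T^{\perp_{>n-j}}$ for all $j$. This is clear for $j=0$. Suppose that it holds for some $j<m$, and put $s=n-j$. By \eqref{Z}, it suffices to show that $\Phi M_j\in T^{\perp_{>s}}$, and we may assume $j\geq 1$.

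Let $N_r=M_j/x^rM_j$. These modules are finite extensions of copies of $S_j$, and $N_{r+1}\to N_r$ has kernel $S_j$. Hence $\Phi N_r\in T^{\perp_{>s}}$, and the maps $\Hom(T,\Phi N_{r+1}[s])\to\Hom(T,\Phi N_r[s])$ are surjective. As $\Phi M_j$ is the homotopy limit of the $\Phi N_r$, the claim follows from the Milnor sequence.

If $n<m$, we obtain $\Phi S_m\in T^{\perp_{\geq 0}}$. Then $\Gamma\Phi S_m\in\D_{\geq 1}$ by Proposition \ref{facts}(3), so $H_0(\Phi S_m)\cong H_0(L\Phi S_m)$ is local. This is a contradiction.
\end{proof}

Taking for $\Phi$ the identity functor proves Theorem \ref{sharp}(1).

\subsection{Three-term complexes}
We now cut $E$ into three-term complexes over a larger ring. Write
$$E=\big(Q_m\xrightarrow{d_m}Q_{m-1}\to\dots\xrightarrow{d_1}Q_0\big)$$
and regard each $Q_j$ as a complex in degree $0$. We define perfect complexes $K_j$ and $C_j$ in degrees $\leq 0$, with chain maps $p_j\colon K_j\to Q_j$ and $\delta_j\colon Q_j\to K_{j-1}$. Put $K_0=Q_0$, $p_0=1$ and $\delta_1=d_1$. Let $C_j$ be the cocone of the identity of $K_{j-1}$. It is contractible and maps onto $K_{j-1}$. Together with $\delta_j$, this gives a degreewise split exact sequence of complexes
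\begin{equation}\label{pieces}
0\longrightarrow K_j\longrightarrow Q_j\oplus C_j\longrightarrow K_{j-1}\longrightarrow 0,
\end{equation}
which defines $K_j$. Let $p_j$ be the projection and, for $j<m$, let $\delta_{j+1}=(d_{j+1},0)$. This map lands in $K_j$ because $\delta_jd_{j+1}=0$, and it satisfies $p_j\delta_{j+1}=d_{j+1}$.

Let $K$ be the direct sum of $A$ and of all $K_j$ and $C_j$, and let $R_m$ be the opposite of the ring of chain endomorphisms of $K$ (not taken up to homotopy). If $M$ is a direct summand of a finite sum of copies of $K$, then the chain maps $K\to M$ form a finitely generated projective $R_m$-module $\ul M$. For a complex $X$ of $R_m$-modules, put $X(M)=\Hom_{R_m}(\ul M,X)$. Then $X(A)$ is a complex of $A$-modules and $X(Q_j)=\Hom_A(Q_j,X(A))$. Let $\Sigma_m$ consist of the stalk complexes $\ul K_m,\ul C_1,\dots,\ul C_m$ and of the three-term complexes
$$\varepsilon_j=\big(\ul K_j\to\ul Q_j\oplus\ul C_j\to\ul K_{j-1}\big)\qquad(1\leq j\leq m).$$

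Splicing the $\varepsilon_j$ yields the complex
$$\ul K_m\to\ul Q_m\oplus\ul C_m\to\dots\to\ul Q_1\oplus\ul C_1\to\ul Q_0,$$
which lies in the thick subcategory generated by the $\varepsilon_j$. It contains $\ul Q_m\to\dots\to\ul Q_0$ as a subcomplex, and the terms of the quotient are $\ul K_m$ and the $\ul C_j$. Consequently, if $X$ lies in $\varepsilon_j^{\perp_\Z}$ and $\ul C_j^{\perp_\Z}$ for all $j$, then
\begin{equation}\label{transfer}
X\in\Sigma_m^{\perp_\Z}\quad\Longleftrightarrow\quad X(A)\in E^{\perp_\Z}.
\end{equation}

\begin{lemma}
The set $\Sigma_m$ is localisable.
\end{lemma}

\begin{proof}
Let $X\in\Sigma_m^{\perp_\Z}$ and write $H_i=H_i(X)$. Then $H_i(C_j)=0$ and $H_i(K_m)=0$, and there are long exact sequences
$$\dots\to H_i(K_{j-1})\xrightarrow{\ \delta_j^*\ }H_i(Q_j)\xrightarrow{\ p_j^*\ }H_i(K_j)\to H_{i-1}(K_{j-1})\to\cdots$$
We have to show that they break into short exact sequences, that is, that $\delta_j^*$ is injective for all $i$ and $j$. By \eqref{transfer}, and since $\{E\}$ is localisable, the sequences
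$$0\to H_i(Q_0)\xrightarrow{\ d_1^*\ }H_i(Q_1)\to\dots\to H_i(Q_m)\to 0$$
are exact. In particular, $\delta_1^*=d_1^*$ is injective. Suppose that $j<m$ and that $\delta_1^*,\dots,\delta_j^*$ are injective for all $i$. Then $p_{j-1}^*$ and $p_j^*$ are surjective, and
$$\Ker p_j^*=\operatorname{Im}\delta_j^*=\operatorname{Im}d_j^*=\Ker d_{j+1}^*.$$
As $d_{j+1}^*=\delta_{j+1}^*p_j^*$, the map $\delta_{j+1}^*$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2) and (3)]
The triangle functor
$$\Phi=\Hom^\bullet_A(K,-)\colon\D(A)\longrightarrow\D(R_m)$$
preserves products, and it sends modules to $\D_{\geq 0}$ because $K$ lies in degrees $\leq 0$. We have $(\Phi Y)(M)=\Hom^\bullet_A(M,Y)$ and, in particular, $(\Phi Y)(A)=Y$. Since $C_j$ is contractible and \eqref{pieces} is degreewise split, every $\Phi Y$ lies in $\ul C_j^{\perp_\Z}$ and in $\varepsilon_j^{\perp_\Z}$. By \eqref{transfer}, all $\Phi Z_j$ are local. The module $H_0(\Phi S_m)$ is not local, again by \eqref{transfer}, as its value at $A$ is $S_m$. Lemma \ref{lower} gives $\ell(\Sigma_m)\geq m$, proving (2).

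For (3), let $R=\prod_{m\geq 1}R_m$, with central idempotents $e_m$. Perfect complexes over $R_m$ are perfect over $R$, and we put $\Sigma=\bigcup_m\Sigma_m$. A complex $X$ of $R$-modules is local if and only if $e_mX\in\Sigma_m^{\perp_\Z}$ for all $m$. Hence $\Sigma$ is localisable. For each $m$, Lemma \ref{lower} applies to the composite of $\Phi$ with the restriction along $R\to R_m$. Thus $\ell(\Sigma)\geq m$ for all $m$.
\end{proof}


\end{document}
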